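\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Alex}{\mathrm{Alex}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sB}{\mathsf B}
\newcommand{\bn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
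\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymptotically sharp bounds for curvature measure]{Asymptotically Sharp Bounds for Curvature Measure on Manifolds with Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional Alexandrov space with curvature $\ge\kappa$, possibly with boundary, whose regular set is an open smooth Riemannian manifold. Its curvature measure is the sum of $(\scal-n(n-1)\kappa)\cH^n$ and twice the angle defect along the codimension two singular set. We prove that this measure gives a ball of radius $r$ mass at most $e^{C\log^3n}(r^{-2}+|\kappa|)V_\kappa(r)$, where $V_\kappa(r)$ is the volume of the model ball and $C$ is absolute. In particular, the constant $C(n,\eta)$ in Nan Li's scalar curvature bound for singular spaces can be chosen independently of both $\eta$ and $n$, and its best value is $(2\pi e\sinh^2(1)/n)^{n/2}e^{O(\log^3 n)}$.
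\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work concerns the size of the constant in the following theorem and in its extension to singular spaces.

\begin{theorem}[Petrunin \cite{Pet09}]
If $M^n$ is a complete Riemannian manifold with $\sec\ge-1$, then $\int_{B_1(p)}\scal\le C(n)$ for all $p\in M$.
\end{theorem}

A lower Ricci bound is not enough here \cite{HZ,Xu1}. Li gave a second proof in \cite{Li25} and then allowed singularities. For $X\in\Alex^n(\kappa)$, let $\cS(X)$ be the set of points whose tangent cone is not $\dR^n$. Let $\cS^{n-2}_\eta(X)$ be the set of points whose tangent cone is $\eta$-far from splitting off $\dR^{n-1}$.

\begin{theorem}[Li, Theorem A in \cite{Li26}]\label{t:Li}
Let $X\in\Alex^n(-1)$ and $\eta>0$. If $B_2(p)\setminus(\cS^{n-2}_\eta(X)\cup\partial X)$ is a smooth Riemannian manifold, then $\int_{B_1(p)}\scal\le C(n,\eta)$.
\end{theorem}

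Three problems about the constant are raised in \cite{Li26}: to remove $\eta$, to find the best bound on a ball of given radius, and to show that the round sphere has the largest total scalar curvature among spaces with curvature $\ge1$. For smooth manifolds with curvature operator $\ge1$, the last statement was proved by Ge--Li--Li \cite{GLL} and Xu \cite{Xu2}. For smooth open manifolds with $\sec\ge0$, Jiang--Li \cite{JL} bound the integral by the volume deficit. In the same setting, Hu \cite{Hu} obtains explicit constants when there is a pole, and in dimensions at most five when the volume growth is Euclidean.

We remove $\eta$, and we answer the other two questions up to a factor $e^{C\log^3n}$. Collapse, boundary and singularities are all allowed, and the curvature carried by the singular set is included in the bound.

Put $S=\cS(X)\setminus\partial X$. At $\cH^{n-2}$-almost every $z\in S$ the tangent cone is $\dR^{n-2}\times C(\theta)$, where $C(\theta)$ is the plane cone of angle $\theta<2\pi$ \cite{BGP}. We write $\vartheta(z)=2\pi-\theta$. Let $V_\kappa(r)$ be the volume of an $r$-ball in the $n$-dimensional model space of curvature $\kappa$, and let $\omega_n=V_0(1)$.

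\begin{TheoremA}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and $X\in\Alex^n(\kappa)$. Suppose that $U=B_{2r}(p)\setminus\cS(X)$ is open and is a smooth Riemannian manifold. Then
\begin{multline}\label{e:main}
\int_{B_r(p)\cap U}\big(\scal-n(n-1)\kappa\big)\,d\cH^n+2\int_{B_r(p)\cap S}\vartheta\,d\cH^{n-2}\\
\le e^{C\log^3n}\,(r^{-2}+|\kappa|)\,V_\kappa(r).
\end{multline}
\end{TheoremA}

\begin{remark}
The hypothesis of Theorem \ref{t:Li}, for any $\eta$, implies that of Theorem A. We also allow angle defects that tend to zero. Theorem A applies to complete manifolds with convex boundary, to orbifolds and to polyhedral spaces. It does not require $X$ to be a limit of smooth manifolds.
\end{remark}

The examples in Section \ref{s:ex} show that the factor $e^{C\log^3n}$ cannot be replaced by anything smaller than $2(n-1)^2$. They also give the lower bound in the next statement.

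\begin{corollary}\label{c:best}
Let $c(n)$ be the least constant for which Theorem \ref{t:Li} holds for all $\eta>0$. Then
\[
V_{-1}(1)\le c(n)\le e^{C\log^3n}V_{-1}(1),\qquad \lim_{n\to\infty}\sqrt n\,c(n)^{1/n}=\sqrt{2\pi e}\,\sinh 1 .
\]
In particular, Theorem \ref{t:Li} holds with an absolute constant.
\end{corollary}

Taking $\kappa=1$, $r=\pi$, or $\kappa=0$, we obtain the following.

\begin{corollary}
Suppose that the regular set of $X$ is open and smooth.
\begin{enumerate}
\item[(i)] If $X\in\Alex^n(1)$, then $\int\scal+2\int_S\vartheta\,d\cH^{n-2}\le e^{C\log^3n}\,\vol(\mathbb S^n)$.
\item[(ii)] If $X\in\Alex^n(0)$ and $\scal\ge1$, then $\vol(B_R(p))\le e^{C\log^3n}\,\omega_nR^{n-2}$ for all $p$ and $R$.
\end{enumerate}
\end{corollary}

We now describe the proof. A covering by balls typically loses a factor exponential in $n$, and the proof of Theorem \ref{t:Li} uses many coverings. We use none at this stage. Instead we follow a single set of large mass through smaller and smaller scales. By averaging, shrinking its radius by a factor $\tau$ costs only a factor of order $\tau^2$ in its $(n-2)$-dimensional density.

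In Section \ref{s:frames} we show that, at total cost $e^{C\log^3n}$, this set can be placed in a region with $n-2$ very accurate strainers. This holds for arbitrary Alexandrov spaces and general measures. The main step uses a few distance functions to map the set to the boundary of an approximately convex Euclidean set. Convex geometry then provides half of the missing strainers. In Section \ref{s:int} we bound the curvature measure of a strained set with polynomial loss.

Several ideas are borrowed. Slicing by semiconcave functions with obtuse gradients and applying Gauss--Bonnet is Petrunin's method \cite{Pet09}. Li \cite{Li26} adapted it to boundaries and singularities, and we take the word ``frame'' from him. The Bochner formula for two opposite functions is used by Lebedeva--Petrunin \cite{LP}. Step 3 below is a quantitative form of the standard argument for singular sets of convex functions \cite{Zaj,AAC}, and Step 2 is modelled on Gromov's critical point lemma \cite{Gro}. The quantitative stratification of Alexandrov spaces, with unspecified dimensional constants, is due to Li--Naber \cite{LN}.

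We do not determine the exact constant, and we do not prove Li's conjecture on the sphere. The examples in Section \ref{s:ex} suggest the following question.

\begin{question}
For $\kappa\le0$, can the right side of \eqref{e:main} be replaced by $4V_\kappa''(r)$, the value for the doubled model ball? For $\kappa=0$ this equals $4n(n-1)\omega_nr^{n-2}$.
\end{question}

\section{$\delta$-Frames on Dense Pieces}\label{s:frames}

The letters $C,c$ denote positive absolute constants that may change from line to line. Until Section \ref{ss:sum} we assume that $X\in\Alex^n(-1)$ and $n\ge n_0$, where $n_0$ is a large absolute constant. We write $|xy|=d_x(y)$ for the distance. All geodesics are minimizing.

For each $x\in X$ fix a map $\log_x\colon X\to\dR^n$ with
\[
|\log_xy|=|xy|,\qquad \angle(\log_xy,\log_xz)\ge\tilde\angle yxz .
\]
At a regular point, use initial vectors of geodesics. At any other point, take a limit of such maps. By measurable selection we may assume that $\log_xy$ is Borel in $(x,y)$. Put $\uparrow_x^y=\log_xy/|xy|$. By the hyperbolic cosine law, $(1+\frac1n)\log_x$ is noncontracting on $B_{3/n}(x)$, and
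\begin{equation}\label{e:hinge}
|qy|\le|qx|-\ip{\uparrow_x^q}{\log_xy}+C|xy|^2/|qx|\qquad\text{if }2|xy|\le|qx|\le1 .
\end{equation}

In this section $\mu$ is any finite Borel measure with $\sup_{x,s}\mu(B_s(x))/s^{n-2}<\infty$.

\subsection{Pieces}

\begin{definition}
A \emph{piece} $(A,r)$, where $0<r\le1/n$, is a Borel set $A\subseteq X$ that admits a noncontracting Borel map $\iota$ into a closed $r$-ball of $\dR^n$. Its \emph{density} is $\Theta=\mu(A)/r^{n-2}$. A \emph{subpiece} is a piece $(A',r')$ with $A'\subseteq A$ and $r'\le r$. A piece is \emph{stable} if $\Theta>0$ and all its subpieces have density at most $2\Theta$.
\end{definition}

Densities are bounded. Hence every piece of positive density has a stable subpiece of at least the same density.

\begin{lemma}\label{l:avg}
Let $(A,r)$ be a piece of density $\Theta$.
\begin{enumerate}
\item[(i)] For $0<\tau\le1/n$ there is a subpiece $(A',\tau r)$ of density at least $\tau^2\Theta/3$.
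\item[(ii)] Suppose that $(A,r)$ is stable and $s\le r$. Let $A'\subseteq A$, let $\jmath\colon A'\to\dR^n$ be Borel and noncontracting, and let $\Omega$ be the $s$-neighborhood of $\jmath(A')$. Then $\mu(A')\le2\Theta\,\vol(\Omega)/(\omega_ns^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), average $\mu(\iota^{-1}B_{\tau r}(z))$ over $z$ in the ball of radius $(1+\tau)r$, and use $(1+\tau)^n<3$. For (ii), note that $\omega_ns^n\mu(A')=\int_\Omega\mu(\jmath^{-1}B_s(z))\,dz$. The integrand is at most $2\Theta s^{n-2}$.
\end{proof}

The next lemma provides a measure that surrounds each point of a subpiece in all but a few directions.

\begin{lemma}\label{l:surround}
A stable piece $(A,r)$ of density $\Theta$ has a subpiece $(A_1,r_1)$ of density at least $n^{-C}\Theta$, and carries a probability measure $\nu$ supported at distance $\ge r_1$ from $A_1$, with the following property. Let $x\in A_1$ and let $v_1,\dots,v_N\in\dR^n$ be unit vectors such that
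\[
\ip{v_i}{v_j}\le\tfrac1n\quad(i\ne j),\qquad \nu\{q\colon\ip{v_i}{\uparrow_x^q}\ge\tfrac1n\}\le\tfrac1{100}\quad\text{for all }i.
\]
Then $N\le C\log n$.
\end{lemma}

\begin{proof}
Measure lengths in units of $r$, and let $\mathfrak m=\iota_*(\mu|_A)$, which has mass $\Theta$. Let $\gamma_s$ be the Gaussian density with covariance $s^2I$. Put $s_1=n^{-2}$, $s_2=n^{-4}$ and $2s^2=s_1^2+s_2^2$. All but a fraction $1/n$ of $\mathfrak m*\gamma_s$ lies in a ball of radius $1+1/n$. By the Cauchy--Schwarz inequality,
\[
\int(\mathfrak m*\gamma_{s_1})(\mathfrak m*\gamma_{s_2})=\int(\mathfrak m*\gamma_s)^2\ge\frac{\Theta^2}{4\omega_n}.
\]
Each factor on the left has integral $\Theta$. So both factors exceed $\Theta/(10\omega_n)$ at some point $z$.

The density $\gamma_s$ is the average of the uniform probability densities on the balls $B_{s\xi}(0)$, where $\xi^2$ is chi-square with $n+2$ degrees of freedom. Stability gives $\mathfrak m(B_t(z))\le2\Theta t^{n-2}$ for all $t$. Thus the values $\xi\notin[\sqrt n/2,2\sqrt n]$ contribute at most $n^Ce^{-cn}\Theta/\omega_n$ to $\mathfrak m*\gamma_{s_i}(z)$. Hence there are $R$ and $r_1$, within a factor $2$ of $n^{-3/2}$ and $n^{-7/2}$ respectively, with
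\[
\mathfrak m(B_R(z))\ge\Theta R^n/20,\qquad \mathfrak m(B_{r_1}(z))\ge\Theta r_1^n/20 .
\]
Let $A_1=\iota^{-1}B_{r_1}(z)$. Let $Q$ be $\iota^{-1}B_R(z)$ with the $r_1$-neighborhood of $A_1$ removed. The removed mass is at most $2\Theta(4r_1)^{n-2}$, so $\mu(Q)\ge\Theta R^n/40$. Let $\nu$ be the normalized restriction of $\mu$ to $Q$. Note that $|xq|\le(1+4n^{-2})R$ for $x\in A_1$ and $q\in Q$.

Given the $v_i$, we may assume that $N\le n$. Then $|\sum t_iv_i|^2\le2\sum t_i^2$ whenever all $t_i\ge0$. Put $R'=(1+3/n)R$ and
\[
\psi(y)=\sum_i\min\Big\{1,\big(\sqrt n\,\ip{v_i}{y}/R'-1\big)_+\Big\}.
\]
This function is $\sqrt{2Nn}/R'$-Lipschitz. Its mean on $B_{R'}(0)$ is at least $N/20$, because $\sqrt n\ip{v_i}{y}/R'$ is nearly a standard Gaussian variable. By concentration of measure on the ball \cite{Led}, the set $\Omega=B_{R'}(0)\cap\{\psi\le N/50\}$ has volume at most $Ce^{-cN}\omega_nR^n$.

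By Markov's inequality, for half of the $\nu$-mass of points $q$ we have $\ip{v_i}{\uparrow_x^q}\ge1/n$ for at most $N/50$ indices. For such $q$, the $R/n$-ball about $(1+\frac1n)\log_xq$ lies in $\Omega$. Lemma \ref{l:avg}(ii) gives $\Theta R^n/80\le C\Theta(n/R)^2e^{-cN}R^n$. Therefore $N\le C\log n$.
\end{proof}

\subsection{$\delta$-frames}

\begin{definition}
Let $0<\delta\le n^{-100}$. A \emph{$(k,\delta)$-frame} for a piece $(A,r)$ with $r\le\delta^2$ consists of points $a_1^\pm,\dots,a_k^\pm$ with the following properties.
\begin{enumerate}
\item[(F1)] If $d(y,A)\le r/\delta$, then $r/\delta^2<|ya_i^\pm|<1$ and $\tilde\angle a_i^+ya_i^->\pi-\delta$.
\item[(F2)] For $x\in A$, the Gram matrix of the vectors $\uparrow_x^{a_i^+}$ is at least $(2-\frac kn)n^{-13}I$.
\end{enumerate}
\end{definition}

A frame is inherited by subpieces.

\begin{lemma}\label{l:frame}
Assume (F1), and let $a,a'$ be frame points.
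\begin{enumerate}
\item[(i)] On a geodesic $[yz]$ in the $r/\delta$-neighborhood of $A$, the one-sided derivatives of $d_a$ vary by $O(\delta)$. Moreover, $|za|-|ya|=-\ip{\uparrow_y^a}{\log_yz}+O(\delta|yz|)$.
\item[(ii)] For $x\in A$ and $|xy|\le r/\sqrt\delta$, we have $\ip{\uparrow_y^a}{\uparrow_y^{a'}}=\ip{\uparrow_x^a}{\uparrow_x^{a'}}+O(\delta^{1/4})$. The same holds for the cosine of the angle between any geodesics $[ya]$ and $[ya']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The angles that a direction makes with geodesics to $a_i^+$ and $a_i^-$ add up to $\pi+O(\delta)$. So $d_{a_i^+}+d_{a_i^-}$ has slope $O(\delta)$. Both summands are $O(\delta^2/r)$-concave and $|yz|\le3r/\delta$, which gives the first claim. For the second, apply \eqref{e:hinge} to both $a_i^+$ and $a_i^-$.

(ii) Take $z\in[xa]$ with $|xz|=r/(10\delta)$. Applying (i) on $[yz]$ and $[xz]$ gives $\ip{\uparrow_y^z}{\uparrow_y^{a'}}=\ip{\uparrow_x^z}{\uparrow_x^{a'}}+O(\sqrt\delta)$. For $a'=a$ both sides are $1-O(\sqrt\delta)$. So, at both $x$ and $y$, the directions to $z$ and to $a$ are $O(\delta^{1/4})$-close. The proof for angles between geodesics is the same.
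\end{proof}

Let $\Gamma$ be the Gram matrix in (F2) at one point of $A$. Define
\begin{equation}\label{e:F}
F=\Gamma^{-1/2}\big(d_{a_i^+}\big)_{i\le k},\qquad F'_xv=-\Gamma^{-1/2}\big(\ip{\uparrow_x^{a_i^+}}{v}\big)_{i\le k}.
\end{equation}
By Lemma \ref{l:frame}, for $x\in A$ the $k$ singular values of $F'_x$ lie in $[1-\frac1n,1+\frac1n]$, and
\begin{equation}\label{e:lin}
|F(y)-F(x)-F'_x\log_xy|\le n^C\delta|xy|\qquad\text{for }|xy|\le r/\delta .
\end{equation}

\subsection{Completing a frame}

\begin{theorem}\label{t:descent}
For each $C_1\ge100$ there is $C_1'$ such that every piece of density $\Theta>0$ has a subpiece of density at least $e^{-C_1'\log^3n}\Theta$ that admits an $(n-2,n^{-C_1})$-frame.
\end{theorem}

\begin{proof}
We proceed in stages. A stage starts with a $(k,\delta)$-frame, where $m=n-k\ge3$. It ends with an $(n-m',n^{C_0}\delta)$-frame, where $m'=\max\{2,\lfloor m/2\rfloor\}$ and $C_0$ is an absolute constant independent of $C_1$. We choose the initial $\delta$ so that the final accuracy is $n^{-C_1}$.

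There are $O(\log n)$ stages. At each of them $\log(1/\delta)\le C(C_0+C_1)\log n\log m$. Put
\[
\tau=\exp(-C_2\log^2n),
\]
where $C_2$ is large in terms of $C_0$ and $C_1$. In particular $\tau\le\delta^4$ at every stage.

First pass to a stable subpiece, apply Lemma \ref{l:surround}, and shrink the radius by the factor $\tau$ using Lemma \ref{l:avg}(i). Start with the empty frame. The current piece is always denoted by $(A,r)$. During the process we collect points called \emph{witnesses}. The witnesses and the support of $\nu$ will always be at distance at least $r/\tau$ from $A$. We now describe one stage.

\medskip\noindent\emph{Step 1: sampling.}
We use the $\epsilon$-net theorem \cite{BEHW} in the following form. For any probability measure on $\dR^m$, a sample of $Cm$ independent points meets every half-space of measure greater than $1/100$, with probability at least $1/2$.

Apply this to the projection of $\uparrow_x^q$ to $\ker F'_x$, with $q$ distributed according to $\nu$. By Fubini's theorem, after discarding at most half of the mass of $A$, one sample works for all $x\in A$. Let $\cQ$ list this sample together with all witnesses found so far, including those of earlier stages.

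\medskip\noindent\emph{Step 2: pinning.}
Pass to a stable subpiece. Call $x\in A$ \emph{pinned} if
\begin{equation}\label{e:pin}
\max\Big\{|F(y)-F(x)|,\ \max_{q\in\cQ}\big(|qx|-|qy|\big)\Big\}\ge\frac{|xy|}{n^2}\quad\text{whenever }\tau^2r<|xy|<3r .
\end{equation}
Suppose that the unpinned points carry at least half of the mass. Among them take a subpiece $(A',\tau^4r)$ as in Lemma \ref{l:avg}(i). Choose $y$ violating \eqref{e:pin} for one point of $A'$, and declare it a witness. Its distance from $A'$ is at least $\tau^2r/2$. By \eqref{e:hinge} and \eqref{e:lin}, for every $x\in A'$ the vector $v=\,\uparrow_x^y$ satisfies
\[
|F'_xv|\le2n^{-2},\qquad \ip{v}{\uparrow_x^q}\le2n^{-2}\quad(q\in\cQ).
\]
The projection $\bar v$ of $v$ to $\ker F'_x$ is within $3n^{-2}$ of $v$. So the sample misses the set $\{q\colon\ip{\bar v}{\uparrow_x^q}>5n^{-2}\}$. By Step 1, $\nu\{q\colon\ip{v}{\uparrow_x^q}\ge1/n\}\le1/100$. Add $y$ to $\cQ$ and repeat Step 2 with $A'$.

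At any point of the current piece, the directions to all the witnesses satisfy the hypotheses of Lemma \ref{l:surround}. So there are at most $C\log n$ witnesses in all stages together. We therefore reach a stable piece whose pinned points carry at least half of its mass. Moreover,
\[
m\le N:=|\cQ|\le C(m+\log n).
\]

\medskip\noindent\emph{Step 3: many points have few approximate normals.}
Put $\rho=\tau r$, $M=2n^2$ and $\zeta=n^C\delta$, where the absolute constant $C$ is large enough for the estimates below. For a pinned point $x$, define $G_x\colon X\to\dR^N$ by
\[
G_x(y)=\big(|qy|-|qx|-M|F(y)-F(x)|\big)_{q\in\cQ}.
\]
On $B_{10r}(x)$ each $d_q$ is $O(\tau/r)$-concave, and $F$ is almost affine by Lemma \ref{l:frame}(i). So on a geodesic $\gamma\colon[0,1]\to B_{10r}(x)$ of length $l$ we have, in each coordinate,
\begin{equation}\label{e:conc}
G_x(\gamma(t))\ge(1-t)G_x(\gamma(0))+tG_x(\gamma(1))-N^{-2}\zeta\,t(1-t)\,l .
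\end{equation}
Define a convex function and a compact convex set containing $0$ by
\[
h_x(\lambda)=\max_{|xy|\le\rho}\ip{\lambda}{G_x(y)},\qquad D_x=\Big\{\lambda\in[0,\infty)^N\colon\textstyle\sum\lambda_q\le1,\ h_x(\lambda)\le\zeta\rho\Big\}.
\]
Applying \eqref{e:conc} on $[xy]$ gives
\begin{equation}\label{e:normal}
\ip{\lambda}{G_x(y)}\le2\zeta\max\{\rho,|xy|\}\qquad(\lambda\in D_x,\ y\in A).
\end{equation}

Let $d=m-m'-1$ and $\alpha=8Nn^2\zeta$. Call a pinned point $x$ \emph{sharp} if $D_x$ contains an $(N-d)$-dimensional disc of radius $\alpha$. We claim that the sharp points have mass at most $\mu(A)/4$.

By choosing a maximal minor, we can write the plane of such a disc as a graph over a coordinate plane $\dR^I$, $|I|=N-d$, with coefficients of absolute value at most $1$. So the projection of $D_x$ to $\dR^I$ contains a ball of radius $\alpha/N$. It then contains a ball of radius $\alpha/(2N)$ centered at a point $\lambda^0$ of the lattice $\alpha N^{-2}\mathbb Z^I$. Label $x$ by $(I,\lambda^0)$. There are at most $\delta^{-2N}$ labels.

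A \emph{cell} is the set of sharp points with a given label, with $(d_q)_{q\notin I}$ in a given cube of side $\rho$, and with $F$ in a given ball of radius $\rho$. Suppose that $x,y$ lie in one cell and $|xy|>\rho$. Put $\Delta=(|qy|-|qx|)_q$. Choose $\lambda\in D_x$ and $\lambda'\in D_y$ with $\ip{\lambda_I-\lambda'_I}{\Delta_I}=\alpha|\Delta_I|/N$. Adding \eqref{e:normal} for $(x,\lambda)$ and for $(y,\lambda')$, we get
\[
8n^2\zeta|\Delta_I|\le2\rho+4M\rho+4\zeta|xy|.
\]
On the other hand, \eqref{e:pin} gives $|xy|\le n^2\max\{2\rho,|\Delta_I|\}$. Hence every cell has diameter at most $L\rho$, where $L=3n^2/\zeta$.

By the choice of $\zeta$, the error in \eqref{e:lin} is at most $\rho/n$ on a cell. So if $x$ is a point of a cell, $(1+\frac1n)\log_x$ maps that cell into the product of a $k$-ball of radius $(1+C/n)\rho$ and an $m$-ball of radius $2L\rho$. Apply Lemma \ref{l:avg}(ii) with $s=\rho/n$, and use $\omega_k\omega_m\le n^m\omega_n$. The mass of a cell is then at most
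\[
Cn^2(3nL)^m\tau^{n-2}\mu(A).
\]

The map $F$ is $(1+2/n)$-Lipschitz on $A$. By Kirszbraun's theorem applied to $F\circ\iota^{-1}$, the set $F(A)$ lies in a ball of radius $(1+2/n)r$. Average over the $\rho$-balls in $\dR^k$, which costs a factor $C\tau^{-k}$. Then sum over the at most $(3/\tau)^d$ cubes and over the labels. The mass of the sharp points is at most
\[
\delta^{-CN}\tau^{m-d-2}\mu(A)\le\delta^{-CN}\tau^{m/5}\mu(A).
\]
Since $(N/m)\log m\le C\log n$, this is at most $\mu(A)/4$ when $C_2$ is large. The claim follows.

\medskip\noindent\emph{Step 4: new strainers.}
Among the pinned points that are not sharp, take a subpiece $(A^+,\tau^2r)$ as in Lemma \ref{l:avg}(i). Fix $x\in A^+$. By John's ellipsoid theorem, there is a $(d+1)$-dimensional subspace $E\subseteq\dR^N$ such that $|\ip{\lambda}{e}|\le2N\alpha$ for all $\lambda\in D_x$ and all unit vectors $e\in E$. Put $\ell=\zeta\rho/(2N\alpha)=\rho/(4Nn)^2$.

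If $\lambda$ is a probability vector, then $\lambda/\max\{1,h_x(\lambda)/(\zeta\rho)\}\in D_x$. Therefore $h_x(\lambda)\ge\ell\ip{\lambda}{e}-\zeta\rho$. By the minimax theorem, some convex combination of values of $G_x$ on $\bar B_\rho(x)$ is at least $\ell e-\zeta\rho$ in each coordinate. By Carath\'eodory's theorem, $N+1$ values suffice. Combine the corresponding points one at a time along geodesics and use \eqref{e:conc}. This gives a point $y_e$ with
\begin{equation}\label{e:ye}
|xy_e|\le(N+1)\rho,\qquad G_x(y_e)\ge\ell e-2\zeta\rho .
\end{equation}

Let $z$ be a midpoint of $y_e$ and $y_{-e}$. Let $\Pi$ be the mean of the two numbers $|F(y_{\pm e})-F(x)|$. Then
\[
|F(z)-F(x)|\le\Pi+\zeta\rho,\qquad |qz|-|qx|\ge M\Pi-3\zeta\rho\quad(q\in\cQ).
\]
Since $x$ is pinned, $M\Pi-3\zeta\rho\le|xz|\le n^2(\Pi+3\zeta\rho)$. Thus
\begin{equation}\label{e:mid}
\Pi\le4\zeta\rho,\qquad |xz|\le7n^2\zeta\rho .
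\end{equation}
Some coordinate of $e$ has absolute value at least $N^{-1/2}$. So \eqref{e:ye} and \eqref{e:mid} give $|zy_{\pm e}|\ge\ell/(2\sqrt N)$. Adding \eqref{e:hinge} at $z$ for the two points $y_{\pm e}$, we obtain
\begin{equation}\label{e:newangle}
\tilde\angle y_e\,y\,y_{-e}>\pi-n^C\zeta\qquad\text{whenever }|xy|\le\zeta\rho .
\end{equation}

In particular $|\log_xy_e+\log_xy_{-e}|\le n^C\zeta\rho$. By \eqref{e:hinge} and \eqref{e:ye}, we also have $-\ip{\uparrow_x^q}{\log_xy_{\pm e}}\ge\pm\ell e_q-3\zeta\rho$. Hence the linear map $v\mapsto(-\ip{\uparrow_x^q}{v})_q$ sends $\log_xy_e$ to $\ell e+O(n^C\zeta\rho)$. Its norm is at most $\sqrt N$.

Let $e$ run through an orthonormal basis of $E$. It follows that the matrix with columns $\uparrow_x^{y_e}$ has least singular value at least
\[
\frac{\ell}{2\sqrt N(N+1)\rho}\ge n^{-6}.
\]
By \eqref{e:mid} and \eqref{e:lin}, the scalar products of these vectors with the old vectors $\uparrow_x^{a_i^+}$ are $O(n^C\zeta)$.

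Add the $d+1=m-m'$ pairs $y_{\pm e}$ to the frame. For a suitable absolute $C_0$, \eqref{e:newangle} gives (F1) for $(A^+,\tau^2r)$ with accuracy $n^{C_0}\delta$. The new Gram matrix at $x$ is at least $(2-k/n)n^{-13}-n^C\zeta$. Since $k$ has increased, Lemma \ref{l:frame}(ii) gives (F2) on all of $A^+$. This completes the stage.

Each stage and each witness reduces the density by a factor of at most $\tau^{-C}$. There are $O(\log n)$ of each, and the theorem follows.
\end{proof}

\section{Integration over $\delta$-Frames}\label{s:int}

From now on $k=n-2$, $U$ is the regular set, and
\[
\mu=\big(\scal+n(n-1)\big)\cH^n|_U+2\vartheta\,\cH^k|_S .
\]

\begin{theorem}\label{t:int}
There is an absolute constant $C_1$ with the following property. Let $(A,r)$ be a piece with an $(n-2,\delta)$-frame, where $\delta=n^{-C_1}$. Suppose that $U$ is open and smooth in the $r/\delta$-neighborhood of $A$. Then $\mu(A)\le n^C\omega_nr^{n-2}$.
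\end{theorem}

We use the following facts about $S$. It is the union of the sets of interior points with volume density at most $1-1/i$. These sets are closed in $X\setminus\partial X$. By \cite{LN}, they are $k$-rectifiable and have locally finite $\cH^k$-measure. Rectifiable sets of finite measure have density one almost everywhere, and the area formula holds on them \cite{Kir}.

Since $\cH^{n-1}(S)=0$, compact subsets of $S$ can be cut off by functions whose gradients tend to zero in $L^1$. So bounded vector fields can be integrated by parts across $S$.

\subsection{Basic setup and estimates}

Rescale so that $r=1$. The curvature is now at least $-\kappa_0$, where $\kappa_0\le\delta^4$. Bars denote the curvatures obtained by adding $\kappa_0$ to all sectional curvatures. Thus $\overline{\sec}\ge0$, and $\mu$ has density $\overline{\scal}$ on $U$.

Fix $x\in U$ with $d(x,A)\le1/n$. Put $R_0=n^{10}$ and work in $B_{20R_0}(x)$. The letter $\varepsilon$ denotes quantities of the form $n^C\delta^{1/4}$ with $C$ independent of $C_1$. We take $C_1$ so large that all of them are at most $n^{-20}$.

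We need three kinds of functions.
\begin{itemize}
\item For a frame point $a$, let $\bar d_a$ be the average of $d_{a'}$ over $a'$ in a ball about $a$. The balls are so small that (F1) persists on $B_{20R_0}(x)$ for all choices of the points $a'$.
\item Let $\varrho=d_x^2/2$.
\item Let $b=\sinh(\sqrt{\kappa_0}\,d_{\partial X})$, or $b=1$ if $\partial X=\varnothing$. It satisfies $b''\le\kappa_0b$ along geodesics \cite[\S3.3]{Pet07}.
\end{itemize}
Since $b\ge0$, on a geodesic of length $l\le20R_0$ the initial derivative of $b$ is at least $-2b/l$. Hence $\ip{\nabla b}{\nabla h}\le2b$ for $h=\bar d_a$ and $h=\varrho$.

We smooth these functions on $U$, first $b$ and then the others, by mollifying in charts and gluing with regularized minima (cf.\ \cite{GW}). This preserves strict upper Hessian bounds and open convex conditions on gradients. We keep the old values on $\cS(X)$ and make the change smaller than $\min\{1,d(\cdot,\cS(X))^3\}$. Then the Hessian bounds hold along all geodesics, and the differentials at singular points are unchanged. Keeping the same names, we have $b''\le\delta b$, $\varrho''\le2$, $\bar d_a''\le\delta$ and $\ip{\nabla b}{\nabla h}\le3b$. Moreover, $\bar d_a-d_a$ is $O(\delta)$-Lipschitz.

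Choose $w_1,\dots,w_k\in\dR^k$ with $\ip{w_i}{w_j}=\delta_{ij}-n^{-3}$. With $F$ as in \eqref{e:F}, write $\ip{w_i}{F}=\sum_jc_{ij}d_{a_j^+}$. Define $f_i=\sum_j|c_{ij}|\,\bar d_{a_j^\pm}$, where $\pm$ is the sign of $c_{ij}$. Define $f_i'$ in the same way with the opposite signs. By Lemma \ref{l:frame},
\begin{equation}\label{e:fi}
\begin{gathered}
\nabla^2f_i,\ \nabla^2f'_i\le g,\qquad |\nabla f_i+\nabla f'_i|\le\varepsilon,\\
\cG_{ij}:=\ip{\nabla f_i}{\nabla f_j}=\delta_{ij}-n^{-3}+O(\varepsilon).
\end{gathered}
\end{equation}
In addition,
\begin{equation}\label{e:neu}
\ip{\nabla h}{\nabla b}\le n^Cb\qquad\text{for }h\in\{f_i,f'_i,\varrho\}.
\end{equation}

Put $f=(f_1,\dots,f_k)$, $\Sigma_t=f^{-1}(t)$ and $P=\ker df$. The Jacobian $J=\sqrt{\det\cG}$ lies in $[1-\frac1n,1+\frac1n]$. The entries $\cG^{ij}$ of $\cG^{-1}$ are nonnegative, because $\cG$ is positive definite with negative off-diagonal entries. Set
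\[
\sH=1+|\nabla^2\varrho|+\sum_i\big(|\nabla^2f_i|+|\nabla^2f'_i|\big),\qquad
\sN=\sum_i\big(|\ip{\nabla f_i}{\nabla b}|+|\ip{\nabla f'_i}{\nabla b}|\big).
\]

On the surface $\Sigma=\Sigma_t\cap U$, the intrinsic Hessian is
\begin{equation}\label{e:hess}
\nabla^2_\Sigma h=\Big(\nabla^2h-\sum_{i,j}\cG^{ij}\ip{\nabla h}{\nabla f_j}\nabla^2f_i\Big)\Big|_P .
\end{equation}
By the Gauss equation, $K_\Sigma-\sec(P)=\sum\cG^{ij}D(\nabla^2f_i|_P,\nabla^2f_j|_P)$, where $D$ is the mixed determinant. Since $D\ge0$ on pairs of nonpositive forms,
\begin{equation}\label{e:gauss}
K_\Sigma\ge\overline{\sec}(P)-n^C\sH .
\end{equation}

Next consider the vector field $V=\sum_i\big(\Delta f_i\,\nabla f'_i-\nabla_{\nabla f'_i}\nabla f_i\big)$. The Bochner formula reads
\[
\dv V=\sum_i\Big(\Delta f_i\,\Delta f'_i-\ip{\nabla^2f_i}{\nabla^2f'_i}-\Ric(\nabla f_i,\nabla f'_i)\Big).
\]
For nonnegative forms $Q,Q'$ we have $\tr Q\tr Q'\ge\ip{Q}{Q'}$. By \eqref{e:fi}, the tensor $-\sum\nabla f_i\otimes\nabla f_i'$ is within $2n^{-2}$, in operator norm, of the projection to $P^\perp$. Also $\tr_{P^\perp}\overline{\Ric}\ge\frac12\overline{\scal}-\overline{\sec}(P)$. Therefore
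\begin{equation}\label{e:boch}
\dv V\ge\tfrac14\overline{\scal}-\overline{\sec}(P)-n^C\sH\qquad\text{on }U .
\end{equation}
If $\kappa_0=0$ and the Hessians in \eqref{e:fi} are at most $\sigma g$ with $\sigma\le1$, then the last terms of \eqref{e:gauss} and \eqref{e:boch} gain a factor $\sigma$.

The map $f$ is $(1+1/n)$-Lipschitz. By Kirszbraun's theorem, $f(A)\subseteq\bar B_{1+1/n}(t_0)$ for some $t_0$. Put
\[
W_j=\{|f-t_0|<1+j/n\}\cap B_{jR_0}(x).
\]
By Lemma \ref{l:frame}, $\log_x$ maps $W_8$ into the product of a $k$-ball of radius $1+C/n$ and a disc of radius $8R_0$. Hence $\vol(W_8)\le n^C\omega_n$.

For small $s>0$ let $\chi=\min\{1,(b/s-1)_+\}$ and $\chi'=s^{-1}\mathbf 1_{\{s<b<2s\}}$. For a Lipschitz cutoff $\psi$ and $h$ as in \eqref{e:neu},
\[
\int\psi\chi\,(2n-\Delta h)-\int\psi\chi'\ip{\nabla h}{\nabla b}=\int\chi\big(2n\psi+\ip{\nabla h}{\nabla\psi}\big).
\]
Here $2n-\Delta h\ge|2g-\nabla^2h|$. In particular, its integrability across $S$ follows from Fatou's lemma. Using \eqref{e:neu}, we obtain
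\begin{equation}\label{e:first}
\int_{W_7}\sH+\limsup_{s\to0}\int_{W_7}\chi'(\sN+b\sH)\le n^C\omega_n .
\end{equation}
Indeed, $\int_{W_7}\chi'b\sH\to0$ because $\chi'b\le2$. The same integration by parts shows that, on balls away from $\partial X$,
\begin{equation}\label{e:morrey}
\int_{B_\sigma}|\nabla^2h|\le C'\sigma^{n-1}
\end{equation}
for every semiconcave Lipschitz function $h$ that is smooth on $U$. The constant $C'$ depends only on $n$ and on the Lipschitz and concavity constants.

\subsection{Connectedness of the slices}

\begin{lemma}\label{l:conn}
There is $s_0>0$ such that, for $0<s\le s_0$ and $|t-t_0|<1+2/n$, the set $\Sigma_t\cap W_2\cap\{b\ge s\}$ lies in one component of $\Sigma_t\cap\bar B_{4R_0}(x)\cap\{b\ge s\}$.
\end{lemma}

\begin{proof}
Along a geodesic towards $a_i^\mp$, the velocity of $f$ is $\pm v_i+O(\varepsilon)$. Here the $v_i$ are fixed vectors, and their matrix has least singular value at least $n^{-7}$. So at any point outside $\Sigma_t$, one of these geodesics decreases $|f-t|$ at rate at least $n^{-8}$, while $\log b$ decreases at rate at most $3$. By the usual descent argument, every $y\in B_{5R_0}(x)$ with $|f(y)-t|\le3$ can be corrected to a point $y'\in\Sigma_t$ with
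\[
|yy'|\le n^9|f(y)-t|,\qquad b(y')\ge b(y)\exp(-n^9|f(y)-t|).
\]
Correcting $x$ gives $y_t\in\Sigma_t\cap B_{R_0}(x)$ with $b(y_t)\ge2s_0$, where $s_0>0$ does not depend on $t$.

Let $y\in\Sigma_t$ satisfy $b(y)\ge s$ and $|yy_t|\le3R_0$. Move a small distance $\sigma$ towards $y_t$. By Lemma \ref{l:frame}(i), $f$ changes by at most $\varepsilon\sigma$. Now correct back to $\Sigma_t$. The distance to $y_t$ has dropped by at least $\sigma/2$.

If $b(y)\le\frac34b(y_t)$, the inequality $b''\le\delta b$ shows that $b$ has been multiplied by at least $1+\sigma/(15R_0)-\varepsilon\sigma>1$. Otherwise $b$ is still at least $s$, as $\sigma$ is small. So, for every small $\sigma$, the points $y$ and $y_t$ are joined by a $2\sigma$-chain in the compact set in the statement. They therefore lie in one component.
\end{proof}

\subsection{Blow-up at singular points}

Suppose that $z\in S$ has tangent cone $T_z=\dR^k\times C(\theta)$. We call $\dR^k\times\{0\}$ its \emph{axis}. Almost every $a'$ is joined to $z$ by a unique geodesic, with direction $\xi(a')$. The distribution of $\xi(a')$ is absolutely continuous, since the logarithm at $z$ is co-Lipschitz. The differential $d_z\bar d_a$ is the average of the functions $-\ip{\xi(a')}{\cdot\,}$. It is therefore the sum of a linear function on $\dR^k$ and a function on $C(\theta)$ that is $C^1$ away from the vertex. This is why we averaged the distance functions.

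Let $J_S(z)$ be the absolute determinant of $d_zf$ on the axis. At almost every $z$, blowing up $S$ gives an isometric copy of a $k$-dimensional normed space through the origin of $T_z$ \cite{Kir}. All lines through the origin lie in the axis. So $J_S$ is the Jacobian of $f|_S$.

\begin{lemma}\label{l:blow}
Let $z$ be as above.
\begin{enumerate}
\item[(i)] Let $\psi\ge0$ be smooth, compactly supported on $[0,\infty)$, and constant near $0$. Then
\[
\liminf_{\sigma\to0}\ -\sigma^{-k}\int\ip{V}{\nabla\psi(d_z/\sigma)}\ \ge\ \vartheta\big(\tfrac12-2J_S^2\big)\int_{\dR^k}\psi(|u|)\,du .
\]
\item[(ii)] Suppose that $J_S(z)>0$, $z\in\Sigma_t$, and $\Sigma_t\cap S$ is countable. Then $z$ has arbitrarily small neighborhoods in $\Sigma_t$ that are bounded by a single smooth circle in $U$ with $\oint k_g\le2\pi-\frac12\vartheta J_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that the relevant integrals converge under blow-up, to limits that depend only on data on $T_z$. We then estimate the limits on smooth models.

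\emph{Convergence.} Let $X_l\to T_z$ be a noncollapsing sequence of spaces with smooth regular sets and lower curvature bounds tending to $0$. Let $h_l$ be uniformly Lipschitz and uniformly semiconcave. Suppose that $h_l$ converges to a function $h$ that is $C^1$ near a point $w$ off the axis.

If regular points $y_l$ converge to a point $y$ near $w$, lift the $2n$ endpoints of a small orthogonal cross centered at $y$. The directions from $y_l$ to the lifted points become an orthonormal cross. Semiconcavity bounds the derivative of $h_l$ in each of these directions from below by a difference quotient, up to a small error. Hence the scalar products of the gradients of such functions converge uniformly near $w$.

Apply this also to smoothed strainer coordinates, which are bi-Lipschitz charts \cite[\S9]{BGP}. In these charts $g_l\to g$ and $dh_l\to dh$ uniformly. If $h_l$ is smooth on the regular set, then by \eqref{e:morrey} the derivatives of $g_l$ and $dh_l$ are bounded in $L^1$. So they converge weakly as measures.

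Consequently, off the axis, an integral converges if it is linear in the Hessians, with coefficients continuous in the values and gradients. Its limit depends only on the limit functions. The rescaled integral in (i) is of this type. By \eqref{e:morrey}, the $\sigma'$-neighborhood of the axis contributes only $O(\sigma')$ to it. So this integral converges.

For (ii), normalize $t=0$. Let $\rho$ be the distance to the axis. Let $\rho_l$ be smoothed distance functions to sets converging to a large part of the axis. Since $J_S>0$, the limit slice is a graph over $C(\theta)$, and $(d_zf,\rho)$ is a $C^1$ submersion off the axis. By the uniform convergence above, the slices converge on annuli as Lipschitz graphs, in the Lipschitz norm. For $c\in[1,2]$ and large $l$, the curve $\{\rho_l=c\}$ in the slice is a single circle, and it bounds a neighborhood of the base point.

By \eqref{e:hess} and \eqref{e:fi}, on the slices we have
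\[
\Delta_\Sigma\sum f_i'\le C(n)-\tfrac12\sum\tr_P(g-\nabla^2f_i).
\]
Integrating against a cutoff, we see that $\nabla^2f_i|_P$ is bounded in $L^1$ on annuli in the slices. The countable singular set is removable here. Applying \eqref{e:hess} to $\rho_l$ and integrating again bounds $\nabla^2_\Sigma\rho_l$ in $L^1$. So the geodesic curvatures $\dv_\Sigma(\nabla_\Sigma\rho_l/|\nabla_\Sigma\rho_l|)$ converge weakly as measures. By the coarea formula, the numbers
\[
I_l=\int\varphi(c)\Big(\oint_{\rho_l=c}k_g\Big)dc
\]
converge, where $\varphi$ is a fixed smooth probability density supported in $(1,2)$. The limit depends only on $d_zf$.

\emph{Models.} Let $Y$ be a smooth rotationally symmetric plane with curvature $K_Y\ge0$ that coincides with $C(\theta)$ outside a compact set. Then $\int K_Y=\vartheta$, and $\dR^k\times\sigma Y\to T_z$ as $\sigma\to0$. On this product, define $f_i$ and $f'_i$ by replacing each $d_{a'}$ with the concave Busemann function of the ray corresponding to $\xi(a')$. Smooth them on the factor $\sigma Y$ so that their Hessians are at most $\sigma g$. They converge to $d_zf_i$ and $d_zf_i'$.

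By Toponogov's theorem, the angle at any point between asymptotes to two rays is at least the angle between those rays in $T_z$. The almost opposite rays give the matching upper bound. So \eqref{e:fi} holds on the models, with a larger $\varepsilon$.

The projection of $P$ to the tangent plane of $\sigma Y$ has Jacobian $J_S/J$. Thus $\sec(P)=(J_S/J)^2K_{\sigma Y}$, while $\scal=2K_{\sigma Y}$. The error terms in \eqref{e:gauss} and \eqref{e:boch} carry a factor $\sigma$ and tend to zero in $L^1$. Integrating \eqref{e:boch} on the models gives (i).

The slices of the models are graphs over $\sigma Y$. By Gauss--Bonnet and \eqref{e:gauss}, $\lim I_l\le2\pi-\vartheta J_S/(1+1/n)$. Choosing a suitable $c$ for which the circle avoids $S$ gives (ii).
\end{proof}

\subsection{Gauss--Bonnet on the slices}

Put $\sB=\delta b\,g-\nabla^2b\ge0$. The inequality $b''\le\delta b$ on geodesics to $x$ shows that $|\nabla b|$ is bounded away from zero near $\partial X$. By \eqref{e:neu} and \eqref{e:fi}, the unit vector $\bn=\nabla b/|\nabla b|$ is then $\varepsilon$-close to $P$ on $\{b<2s\}$, provided $s$ is small. Let $e$ be a unit vector in $P$ orthogonal to $\bn$.

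\begin{lemma}\label{l:GB}
For all small $s$,
\[
\int_{W_2}\chi\,\overline{\sec}(P)+\int_{W_2\cap S}\chi\,\vartheta J_S^2\,d\cH^k+\int_{W_2}\chi'\,\sB(e,e)\le n^C\omega_n .
\]
\end{lemma}

\begin{proof}
Let $|t-t_0|<1+2/n$, $s'\in[s,2s]$ and $R\in[13R_0^2,14R_0^2]$. By the area formula, for almost every $t$ the set $\Sigma_t\cap S$ is countable and Lemma \ref{l:blow}(ii) applies at each of its points. For almost every $(t,s',R)$, the curves $\{b=s'\}$ and $\{\varrho=R\}$ in $\Sigma_t$ are smooth, transversal and disjoint from $S$. Let $\Omega$ be the component of $\Sigma_t\cap\{b\ge s',\ \varrho\le R\}$ that contains $\Sigma_t\cap W_2\cap\{b\ge s'\}$. It exists by Lemma \ref{l:conn}.

Enumerate the compact countable set $\Omega\cap S$. Successively remove a small neighborhood, as in Lemma \ref{l:blow}(ii), of the first point not yet removed. Take it disjoint from the earlier neighborhoods and from the boundary curves. By compactness this stops after finitely many steps, say $q$. Any given finite subset of $\Omega\cap S$ can be made to occur among the centers.

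Each removed set has connected boundary. So what remains is a compact connected surface with convex corners and Euler characteristic at most $2-q$. Apply Gauss--Bonnet and let the neighborhoods shrink. For almost every $t$ the negative part of $K_\Sigma$ is integrable, by \eqref{e:gauss} and \eqref{e:first}. We get
\[
\int_{\Omega\cap U}K_\Sigma+\frac12\sum_{\Omega\cap S}\vartheta J_S+\int_{\partial\Omega}k_g\le4\pi .
\]

By \eqref{e:hess}, on $\{\varrho=R\}$ we have $k_g|\nabla_\Sigma\varrho|\ge-n^C\sH$. On $\{b=s'\}$, the coefficients $\sum_j\cG^{ij}\ip{\nabla b}{\nabla f_j}$ lie between $-2\sN$ and $n^Cb$. Therefore
\[
k_g|\nabla_\Sigma b|=-\nabla^2_\Sigma b(e,e)\ge\sB(e,e)-n^C(\sN+b\sH).
\]
Insert these bounds and \eqref{e:gauss}. Average over $s'$ and $R$, and integrate over $t$. The coarea formula, the area formula on $S$, and \eqref{e:first} give the lemma.
\end{proof}

\subsection{The Bochner inequality across the singularities}

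Define
\[
\mathfrak e=\big(\overline{\sec}(P)+n^C\sH\big)\cH^n|_U+2\vartheta J_S^2\,\cH^k|_S,
\]
with $C$ as in \eqref{e:boch}. By Lemma \ref{l:GB}, this measure is locally finite on $W=W_2\setminus\partial X$.

\begin{lemma}\label{l:dist}
For every Lipschitz $\psi\ge0$ with compact support in $W$,
\[
\tfrac14\int\psi\,d\mu\le\int\psi\,d\mathfrak e-\int\ip{V}{\nabla\psi}.
\]
\end{lemma}

\begin{proof}
Fix a finite measure $\mu'\le\mu$ and consider the distribution $\mathcal D=\dv V+\mathfrak e-\frac14\mu'$. It suffices to show that $\mathcal D\ge0$. Let $Z$ be the set of points of $W$ that have no neighborhood on which $\mathcal D\ge0$. It is closed in $W$, and $Z\subseteq S$ by \eqref{e:boch}.

Suppose that $Z\ne\varnothing$. By Baire's theorem, some ball meets $Z$ in a nonempty set of finite $\cH^k$-measure. We work in this ball. Cover $Z$ by small balls of radii $\sigma_i$ and cut off on these balls. By \eqref{e:morrey}, the gradient of the cutoff contributes at most $C(n)\sum\sigma_i^k\sup_{B_i}\psi$. It follows that $\mathcal D\ge-C(n)\cH^k|_Z$. So $\mathcal D$ is a signed measure, and its negative part is $u\,\cH^k|_Z$ for a bounded function $u\ge0$.

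A finite measure that vanishes on a set has $k$-density zero at $\cH^k$-almost every point of that set \cite[2.10.19]{Fed}. Since $Z$ is rectifiable, at almost every $z\in\{u>0\}$ the $k$-densities of $\mathcal D$, $\mathfrak e$ and $\mu'$ are $-u(z)$, $2\vartheta J_S^2$ and at most $2\vartheta$, respectively. But Lemma \ref{l:blow}(i) shows that the density of $\mathcal D$ is at least
\[
\vartheta\big(\tfrac12-2J_S^2\big)+2\vartheta J_S^2-\tfrac12\vartheta=0 .
\]
Hence $u=0$ almost everywhere and $\mathcal D\ge0$ on the ball. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:int}]
Choose a $Cn$-Lipschitz function $0\le\phi\le1$ with compact support in $W_2$ and with $\phi=1$ on $A$. Lemma \ref{l:dist} gives
\begin{equation}\label{e:test}
\tfrac14\int\phi\chi\,d\mu\le\int\phi\chi\,d\mathfrak e-\int\chi\ip{V}{\nabla\phi}-\int\phi\chi'\ip{V}{\nabla b}.
\end{equation}
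The first two terms are at most $n^C\omega_n$, by Lemma \ref{l:GB} and \eqref{e:first}.

For the last term, let $T=\bn^\perp$. Let $\mathrm{II}=-\nabla^2b|_T/|\nabla b|$ be the second fundamental form of the level sets of $b$, and write $h_\bn=\ip{\nabla h}{\bn}$. For $v\in T$ we have
\[
\nabla^2h(v,\bn)=v(h_\bn)+\mathrm{II}(v,\nabla^Th),\qquad \dv_T\nabla^Th=\tr_T\nabla^2h+h_\bn\tr\mathrm{II}.
\]
These give the Reilly-type identity
\begin{align*}
\ip{V}{\bn}=\sum_i\Big[&(f'_i)_\bn\tr_T\nabla^2f_i+(f_i)_\bn\tr_T\nabla^2f'_i\\
&+(f_i)_\bn(f'_i)_\bn\tr\mathrm{II}-\mathrm{II}(\nabla^Tf_i,\nabla^Tf'_i)-\dv_T\big((f_i)_\bn\nabla^Tf'_i\big)\Big].
\end{align*}

Multiply by $|\nabla b|$. By \eqref{e:fi} and \eqref{e:neu}, the first line contributes at least $-n^C(\sN+b\sH)$.

We have $|\nabla b|\,\mathrm{II}=(\sB-\delta b\,g)|_T$. This form is contracted with a tensor that is $O(n^{-2})$-close to the projection to $T\cap e^\perp$, because $\bn$ is $\varepsilon$-close to $P$. The symmetric part of that tensor is at least $-e\otimes e$. So the two terms containing $\mathrm{II}$ contribute at least $-\sB(e,e)-n^Cb$.

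Finally, integrate the divergence term by parts on the level sets of $b$. The result is bounded in absolute value by $n^C\int_{W_2}\chi'\sN$. Altogether,
\[
-\int\phi\chi'\ip{V}{\nabla b}\le\int_{W_2}\chi'\sB(e,e)+n^C\int_{W_2}\chi'(\sN+b\sH)\le n^C\omega_n
\]
for small $s$. Let $s\to0$ in \eqref{e:test}.
\end{proof}

\subsection{Summing up}\label{ss:sum}

\begin{proof}[Proof of Theorem A]
Both sides of \eqref{e:main} scale in the same way. So we may assume that $r\ge1$ and $|\kappa|\le1$, with equality in one of them. Then $X\in\Alex^n(-1)$, and it suffices to show that $\mu(B_r(p))\le e^{C\log^3n}V_\kappa(r)$.

By the upper density theorem for $\cH^k$, the number $\mu(B_r(p))$ is the supremum of $\mu(K)$ over compact sets $K\subseteq B_r(p)$ for which $\mu|_K$ is finite and satisfies the growth condition of Section \ref{s:frames}. Fix such a $K$.

If $n\ge n_0$, Theorems \ref{t:descent} and \ref{t:int} show that every piece in $K$ has density at most $e^{C\log^3n}\omega_n$. If $n<n_0$, apply this to $X\times\dR^{n_0}$. The product of a piece with a Euclidean ball of the same radius is a piece with $\sqrt2$ times that radius. So the same bound holds, with a larger $C$, for pieces of radius at most $1/(4n_0)$.

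Put $s=1/(8\max\{n,n_0\})$. The logarithm at $p$ gives a noncontracting Borel map from $K$ to a ball of radius $r$ in the model space of curvature $\kappa$. The preimage of any model ball of radius $s$ is a piece of radius $(1+1/n)s$. Integrating over the centers of these balls, we get
\[
\mu(K)\,V_\kappa(s)\le e^{C\log^3n}\,\omega_ns^{n-2}\,V_\kappa(r+s).
\]
We have $V_\kappa(s)\ge c\,\omega_ns^n$. Also $V_\kappa(r+s)\le CV_\kappa(r)$, since $V_\kappa'/V_\kappa\le2n$ on $[1,\infty)$. The theorem follows.
\end{proof}

\section{Examples of Large Curvature Measure}\label{s:ex}

Let $\kappa\le0$ and $r'<r$. In the $(n+1)$-dimensional model space, take a totally geodesic $n$-ball of radius $r'$. Let $M_\sigma$ be the boundary of its $\sigma$-neighborhood, smoothed slightly so that it remains convex. Then $M_\sigma$ is a closed manifold with $\sec\ge\kappa$. Let $p$ be the center of one of its two faces. For small $\sigma$, the rim lies in $B_r(p)$.

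Write $\mathrm{ct}(t)=\sqrt{|\kappa|}\coth(\sqrt{|\kappa|}\,t)$, with $\mathrm{ct}(t)=1/t$ if $\kappa=0$. Then $V_\kappa''=(n-1)\,\mathrm{ct}\,V'_\kappa$. Parametrize the profile of the rim by an angle $\beta\in[-\frac\pi2,\frac\pi2]$. To leading order, the principal curvatures on the rim are $1/\sigma$, once, and $\mathrm{ct}(r')\cos\beta$, with multiplicity $n-1$. By the Gauss equation,
\[
\liminf_{\sigma\to0}\int_{B_r(p)}\big(\scal-n(n-1)\kappa\big)\ge2(n-1)\,\mathrm{ct}(r')\,V'_\kappa(r')\int_{-\pi/2}^{\pi/2}\cos\beta\,d\beta=4V_\kappa''(r').
\]
Now let $r'\to r$. Since $\mathrm{ct}$ is decreasing, $V'_\kappa\ge(n-1)\,\mathrm{ct}\,V_\kappa$. Hence
\[
4V_\kappa''(r)\ge4(n-1)^2\,\mathrm{ct}(r)^2\,V_\kappa(r)\ge2(n-1)^2(r^{-2}+|\kappa|)\,V_\kappa(r).
\]
So, for every $\kappa\le0$ and every $r$, the bound \eqref{e:main} is sharp up to the factor $e^{C\log^3n}$.

For $\kappa=-1$ and $r=1$ we obtain
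\[
c(n)\ge\big(4(n-1)^2-n(n-1)\big)V_{-1}(1)\ge V_{-1}(1).
\]
Finally, Stirling's formula gives $V_{-1}(1)=n^{O(1)}(2\pi e\sinh^2(1)/n)^{n/2}$. Together with Theorem A, this proves Corollary \ref{c:best}.

\end{document}
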